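\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{tr}}
\def\bR{\mathbb{R}}
\def\bS{\mathbb{S}}
\def\bT{\mathbb{T}}
\def\bZ{\mathbb{Z}}
\def\cF{\mathcal{F}}

\title[Parabolic equations in the plane]
{Gradient blow-up and ellipticity-free H\"older estimates
for parabolic equations with measurable coefficients in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Nondivergence form parabolic equations, measurable coefficients,
trace condition, gradient blow-up, monotonicity formula}
\subjclass[2020]{35K10, 35B65, 35B44, 35R05}

\begin{document}

\begin{abstract}
Uniformly parabolic equations $u_t=a^{jk}(t,x)D_{jk}u$ in two space
variables are solvable in $W^{1,2}_2$ when $a$ is measurable and has
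constant trace. We show that the gradient of a solution of such an equation
can nevertheless blow up from smooth data. Thus the Morrey--Nirenberg
theorem does not extend to this class. On the other hand, solutions are
H\"older continuous with exponent $1/2$, whatever the ellipticity constant.
For the Cauchy problem this estimate is uniform over all nonnegative
matrices of trace one. If the trace may oscillate by any prescribed positive
amount, a fractional Sobolev norm of any prescribed positive order can blow
up. Without a restriction on the trace, even the space-time $L_1$ estimate
of the gradient fails.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the regularity of solutions to
\begin{equation}\label{eq}
u_t=a^{jk}(t,x)D_{jk}u,\qquad x\in\bR^2,
\end{equation}
where the matrix $a=(a^{jk})$ is symmetric, bounded, and merely measurable.
Unless the contrary is stated, it is also uniformly positive definite. We
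pay particular attention to equations satisfying
\begin{equation}\label{trace}
\tr a=a^{11}+a^{22}=1.
\end{equation}

With two independent variables, measurable coefficients cause little harm.
Elliptic equations in the plane are solvable in $W^2_2$, and the gradients
of their solutions are H\"older continuous by the theorem of Morrey
\cite{Mo} and Nirenberg \cite{Ni}. Parabolic equations in one space variable
have the corresponding two properties; see \cite{Kz,Kr16,DL}. For elliptic
equations in three variables one still has the Krylov--Safonov H\"older
estimate \cite{KS}, but its exponent can be arbitrarily small \cite{Sa}.
Recently Le, Sun, and Tran \cite{LST} showed that in three variables there
is not even an $L_1$ estimate of the gradient.

Equation \eqref{eq} lies between these cases. If $a$ does not depend on $t$,
one can estimate $u_t$ by the Krylov--Safonov theorem and then use the planar
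elliptic theory; compare \cite{An}. For general $a$, Silvestre \cite{Si}
constructed solutions with an isolated singularity and an arbitrarily small
H\"older exponent. Under \eqref{trace}, however, Krylov \cite{Kr70} proved
$W^{1,2}_p$ estimates for $p$ near $2$ and every ellipticity constant. Dong
and Krylov \cite{DK} built on this result their theory of equations in
$\bR^d$ with coefficients measurable in $(t,x^1,x^2)$. They allow
$a^{11}+a^{22}$ to have a small oscillation, the size of which depends on
the ellipticity constant.

Two questions arise. The first is whether \eqref{trace}, which restores the
$L_2$ part of the planar elliptic theory, also restores the gradient
estimate. Sobolev embedding gives very little here, since $W^{1,2}_2$ is the
critical space for the continuity of $u$ itself. The second is how much
regularity survives when \eqref{trace} is relaxed.

Our main result, Theorem \ref{thm1}, answers the first question in the
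negative. Under \eqref{trace}, a bounded solution with smooth data can have
an unbounded $C^\beta$ norm for some $\beta<1$. Theorem \ref{thm2} limits
this loss: the exponent $1/2$ is always available, and for the Cauchy
problem it requires no lower bound on $a$ at all. We do not determine the
best exponent valid for all ellipticity constants; the two theorems place it
in $[1/2,1)$. As to the second question, Theorem \ref{thm3} shows that no
such uniform regularity is left once the trace is allowed to vary in an
interval, however short. Theorem \ref{thm4} shows that for general $a$ no
positive amount of smoothness can be estimated in space-time $L_1$.

We now explain the ideas. For Theorem \ref{thm1} we use diffusion along a
field of lines which spirals onto a closed curve moving by its curvature.
The equation for the normal derivative of $u$ on the curve then contains a
drift, which can be made as strong as we like. This drift carries the normal
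derivative around the curve many times before anything else has time to
change. Each turn adds
\begin{equation}\label{hol}
\oint D^2u(\tau,\nu)\,ds,
\end{equation}
where $\tau$ and $\nu$ are the unit tangent and normal. On a straight
segment this integral is the increment of a directional derivative of $u$,
and on a circle it vanishes. On an ellipse it need not vanish. Using the
spiral on one side of the curve only, we create a corner of any desired
strength, and then we iterate.

Theorem \ref{thm2} follows from a monotonicity formula. It combines the
classical use of $\det D^2u$, which goes back to Bernstein, with the
Gaussian weight of Huisken \cite{Hu}; see also \cite{St}. The exponent $1/2$
is familiar from the work of Cordes \cite{Co} on elliptic equations. The
last two theorems adapt known constructions: that of Miller \cite{Mi} for
Theorem \ref{thm3}, and that of \cite{LST} for Theorem \ref{thm4}.

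The theorems are stated in Section \ref{sec2}, and auxiliary facts are
collected in Section \ref{sec3}. Theorems \ref{thm2} and \ref{thm1} are
proved in Sections \ref{sec4} and \ref{sec5}, respectively. Section
\ref{sec6} treats equations with variable trace.

\section{Main results}\label{sec2}

We begin with notation. The gradient $Du$ and the Hessian $D^2u$ are taken
in $x=(x^1,x^2)$, and $D^2u(\xi,\eta)=\xi^j\eta^kD_{jk}u$. We write $B_r(x)$
for open disks, $B_r=B_r(0)$, and $Q_r=(-r^2,0)\times B_r$. The space
$W^{1,2}_p$ consists of the functions with $u,u_t,Du,D^2u\in L_p$. A
function is called periodic if it is $2\pi$-periodic in $x^1$ and $x^2$, and
$\bT^2=(\bR/2\pi\bZ)^2$. Set
$$
[g]_{\beta}=\sup_{x\ne y}\frac{|g(x)-g(y)|}{|x-y|^{\beta}},\qquad
\langle g\rangle_s=\sup_{z\ne0}\,|z|^{-s}\|g(\cdot+z)-g\|_{L_1(\bT^2)}.
$$
For $s\in(0,1)$ the second seminorm is dominated by the norms of
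$C^s(\bT^2)$ and of $W^s_p(\bT^2)$, $p\ge1$.

For $\delta>0$ and $\gamma\ge0$, let $\bS(\delta,\gamma)$ be the set of
symmetric $2\times2$ matrices such that
$$
a\ge\delta I,\qquad 1\le\tr a\le1+\gamma.
$$
We call a function on $[0,T)\times\bR^2$ piecewise smooth if $[0,T)$ is
divided into intervals, accumulating only at $T$, such that the function is
smooth up to the boundary in each of the corresponding strips. Suppose that
$a$ is periodic, piecewise smooth, and $\bS(\delta,\gamma)$-valued. Then
every smooth periodic initial function gives rise to a unique continuous,
periodic, piecewise smooth solution of \eqref{eq}.

\begin{theorem}\label{thm1}
There exist $\delta>0$, $\beta\in(0,1)$, $T\in(0,\infty)$, an integer $M$,
and a periodic piecewise smooth function
$a:[0,T)\times\bR^2\to\bS(\delta,0)$ such that the solution of \eqref{eq}
with $u(0,x)=\cos Mx^1$ satisfies $|u|\le1$ and
$$
\limsup_{t\uparrow T}\,[u(t,\cdot)]_\beta=\infty .
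$$
In particular, $Du$ is unbounded.
\end{theorem}

In the next theorem, functions of class $W^{1,2}_2$ are identified with
their representatives which are continuous in $t$ with values in $W^1_2$.

\begin{theorem}\label{thm2}
Let $a$ be measurable, symmetric, and nonnegative, with $\tr a=1$. There is
an absolute constant $N$ for which the following holds.

i) Let $u\in W^{1,2}_2((0,T)\times\bT^2)$ satisfy \eqref{eq} almost
everywhere, and let $g=u(0,\cdot)$ be Lipschitz. Then for all $t\in[0,T]$
and $x,y\in\bR^2$,
\begin{equation}\label{energy}
\int_{\bT^2}|Du(t,x)|^2\,dx+2\int_0^t\!\!\int_{\bT^2}u_t^2\,dx\,dt
\le\int_{\bT^2}|Dg|^2\,dx,
\end{equation}
\begin{equation}\label{half}
|u(t,x)-u(t,y)|\le N|x-y|^{1/2}\big(t+|x-y|^2\big)^{1/4}\sup|Dg|.
\end{equation}

ii) Let $a\ge\delta I$, and let $u\in W^{1,2}_2(Q_1)$ satisfy \eqref{eq}
almost everywhere. Then for $t\in[-1/4,0]$ and $x,y\in B_{1/2}$,
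$$
|u(t,x)-u(t,y)|\le N\delta^{-1}|x-y|^{1/2}
\big(\|u\|_{L_2(Q_1)}+\|Du\|_{L_2(Q_1)}\big).
$$
\end{theorem}

The situation is quite different when $\gamma>0$.

\begin{theorem}\label{thm3}
Let $\gamma>0$, $s\in(0,1)$, and $p_0>1$. There exist $\delta>0$,
$T\in(0,\infty)$, and a periodic piecewise smooth diagonal matrix
$a:[0,T)\times\bR^2\to\bS(\delta,\gamma)$ with the following properties.

i) The solution of \eqref{eq} with $u(0,x)=\cos x^1$ satisfies
$$
\limsup_{t\uparrow T}\,\langle u(t,\cdot)\rangle_s=\infty .
$$

ii) This Cauchy problem has no solution in $W^{1,2}_p((0,T)\times\bT^2)$ for
any $p\ge p_0$.
\end{theorem}

If the trace is not restricted, integration in time does not help.

\begin{theorem}\label{thm4}
For every $s\in(0,1)$ there exist $\delta>0$, smooth diagonal matrices $a_j$
on $\bR\times\bR^2$ with $\delta I\le a_j\le\delta^{-1}I$, smooth solutions
$u_j$ of the corresponding equations \eqref{eq}, and nonzero vectors
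$z_j\to0$ with the following properties. The functions
$u_j-t-(x^1)^2/2$ are uniformly bounded and supported in $(0,1)^3$, and
$$
|z_j|^{-s}\int_{(0,1)^3}|u_j(t,x+z_j)-u_j(t,x)|\,dx\,dt\to\infty .
$$
In particular, $\|Du_j\|_{L_1((0,1)^3)}\to\infty$.
\end{theorem}

\begin{remark}
A trace which depends only on $t$, and is bounded above and away from zero,
is reduced to \eqref{trace} by a change of time. The examples extend to
$\bR^d$, $d\ge3$, upon adding the Laplacian in $x^3,\dots,x^d$. The
coefficients in Theorem \ref{thm1} then satisfy the hypotheses of both
parabolic theorems of \cite{DK}. Theorem \ref{thm3} explains why the
admissible oscillation of $a^{11}+a^{22}$ in \cite{DK} has to depend on the
ellipticity constant.
\end{remark}

\section{Preliminary results}\label{sec3}

The first lemma is an identity for arbitrary functions.

\begin{lemma}\label{lem1}
Let $t_1<t_2<t_0$, $x_0\in\bR^2$, and
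$$
W(t,x)=(t_0-t)^{-1/2}\exp\Big(-\frac{|x-x_0|^2}{4(t_0-t)}\Big).
$$
Let $v$ belong either to $W^{1,2}_2((t_1,t_2)\times\bR^2)$ or to
$W^{1,2}_2((t_1,t_2)\times\bT^2)$, and put $H=D^2v-v_tI$. Then
\begin{multline}\label{mono}
\int_{\bR^2}W|Dv|^2\,dx\,\Big|_{t=t_1}^{t=t_2}\\
=\int_{t_1}^{t_2}\!\!\int_{\bR^2}
W\Big[2\det H-v_t^2-\Big(v_t+\frac{DW\cdot Dv}{W}\Big)^2\Big]\,dx\,dt .
\end{multline}
For periodic $v$, the same identity holds with $W\equiv1$ and with $\bT^2$
in place of $\bR^2$.
\end{lemma}

\begin{proof}
Both sides are continuous on $W^{1,2}_2$. Hence we may assume that $v$ is
smooth and either periodic or compactly supported. We have
\begin{gather*}
\det H=\det D^2v-v_t\Delta v+v_t^2,\\
2\det D^2v=2D_{12}(D_1vD_2v)-D_{11}\big((D_2v)^2\big)
-D_{22}\big((D_1v)^2\big).
\end{gather*}
The second equality gives
$$
2\int W\det D^2v\,dx=\int\big(D^2W(Dv,Dv)-\Delta W|Dv|^2\big)\,dx .
$$
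Consequently,
\begin{align*}
\frac d{dt}\int W|Dv|^2\,dx
&=\int\big(W_t|Dv|^2-2Wv_t\Delta v-2v_tDW\cdot Dv\big)\,dx\\
&=\int\big((W_t+\Delta W)|Dv|^2-D^2W(Dv,Dv)\big)\,dx\\
&\quad+\int\big(2W\det H-2Wv_t^2-2v_tDW\cdot Dv\big)\,dx .
\end{align*}
Both weights satisfy $(W_t+\Delta W)I-D^2W=-DW\otimes DW/W$, and
\eqref{mono} follows.
\end{proof}

Let $P_\rho$ be convolution with $(2\pi\rho^2)^{-1}e^{-|x|^2/(2\rho^2)}$.
Thus $P_\rho g$ is the value at time $\rho^2$ of the solution of \eqref{eq}
with $a=I/2$ and initial function $g$. Put
$$
Z=D_{11}-D_{22}+2iD_{12}.
$$
For real $g$, the number $|Zg|$ is the distance between the eigenvalues of
$D^2g$. For smooth periodic $g$, define
$$
S_\beta(g)=\sup_{\rho>0}\,\sup_{x}\,\rho^{2-\beta}|ZP_\rho g(x)| .
$$

\begin{lemma}\label{lem2}
There are absolute constants $N_0,A_2,A_3,\dots$ such that, for all
$\beta\in[1/2,1]$, all $\rho>0$, and all smooth periodic $g$,
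\begin{gather}
S_\beta(g)\le N_0[g]_\beta,\qquad
\rho^2|ZP_\rho g|\le N_0\sup|g|,\label{S1}\\
\rho^{l-\beta}|D^lP_\rho g|\le A_lS_\beta(g),\qquad l\ge2.\label{S2}
\end{gather}
\end{lemma}

\begin{proof}
The kernel of $ZP_\rho$ has integral zero, so \eqref{S1} follows by scaling.
Let $v(r,\cdot)=P_{\sqrt r}\,g$. Since $\Delta^2=\bar ZZ$, we have
$$
4|D^lv_{rr}|=\big|D^l\bar ZP_{\sqrt{r/2}}\,\big(ZP_{\sqrt{r/2}}\,g\big)\big|
\le N(l)\,r^{(\beta-l)/2-2}S_\beta(g).
$$
Both $D^lv$ and $D^lv_r$ tend to zero as $r\to\infty$, and
$(\beta-l)/2\le-1/2$. Integrating twice from infinity gives \eqref{S2}.
\end{proof}

Finally, we record some formulas near a moving curve. Let $\Gamma_0$ be an
ellipse of length $\ell$, parametrized by arclength $p\in\bR/\ell\bZ$. For
some $t_*\in(0,1)$, the curve shortening flow $Y_t=Y_{ss}$ starting from
$\Gamma_0$ has a smooth solution $Y(t,p)$, $0\le t\le t_*$, consisting of
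embedded curves $\Gamma_t$; see \cite{GH}. Here
$\partial_s=|Y_p|^{-1}\partial_p$.

Let $n(t,x)$ be the signed distance to $\Gamma_t$, and set
$$
\Gamma=\{0\le t\le t_*,\ n=0\},\qquad
\Omega_d=\{0\le t\le t_*,\ |n|\le d\}.
$$
If $d$ is small, then $(t,p,n)$ are smooth coordinates in $\Omega_{2d}$.
Functions given on $\Gamma$ will be extended to $\Omega_{2d}$ as functions
independent of $n$. Let $\nu=Dn$, and let $\tau$ be $\nu$ rotated by
$-\pi/2$. We choose the sign of $n$ so that $\tau=Y_s$ on $\Gamma$. Put
$$
L_0F=D^2F(\tau,\tau)-F_t .
$$

\begin{lemma}\label{lem3}
Let $F$ be smooth in $\Omega_{2d}$. On $\Gamma$ we have
\begin{equation}\label{tang}
L_0F=(\partial_s^2-\partial_t)\big[F(t,Y(t,p))\big].
\end{equation}
Moreover, $L_0n=qn$ with a smooth function $q$, and for any smooth function
$h$ of one variable,
\begin{align}
L_0(h(n)F)&=h(n)L_0F+nh'(n)\,qF,\label{pr1}\\
D^2(h(n)F)(\tau,\nu)&=h(n)D^2F(\tau,\nu)+h'(n)\,\tau\cdot DF.\label{pr2}
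\end{align}
\end{lemma}

\begin{proof}
By the chain rule, the right-hand side of \eqref{tang} is
$L_0F+DF\cdot(Y_{ss}-Y_t)$, which equals $L_0F$. In particular, $L_0n$
vanishes on $\Gamma$ and is therefore divisible by $n$. Formulas \eqref{pr1}
and \eqref{pr2} follow from $\tau\cdot Dn=0$, $\nu\cdot Dn=1$, and
$(D^2n)\nu=0$. The last equality is obtained by differentiating $|Dn|^2=1$.
\end{proof}

\section{Equations with constant trace and proof of Theorem \ref{thm2}}
\label{sec4}

Let $\tr a=1$, $H=D^2v-v_tI$, and $f=a^{jk}D_{jk}v-v_t$. Then
$f=a^{jk}H^{jk}$. If $\det H>0$, the matrix $H$ is definite, and hence
$f\ne0$ because $a$ is nonnegative and nonzero. If in addition
$a\ge\delta I$, then $|f|\ge\delta|\tr H|\ge2\delta\sqrt{\det H}$. Thus
\begin{equation}\label{det}
\det H\le0\quad\text{if }f=0,\qquad
\det H\le\frac{f^2}{4\delta^2}\quad\text{if }a\ge\delta I .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm2}]
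i) Estimate \eqref{energy} follows from \eqref{det} and Lemma \ref{lem1}
with $W\equiv1$. Next, use the Gaussian weight with $t_1=0$, $t_2=t$, and
$t_0=t+r^2$. Since $W(t,\cdot)\ge e^{-1/4}r^{-1}$ on $B_r(x_0)$, we obtain
\begin{align*}
\frac{e^{-1/4}}r\int_{B_r(x_0)}|Du(t,x)|^2\,dx
&\le\int_{\bR^2}W(0,x)|Dg|^2\,dx\\
&\le4\pi(t+r^2)^{1/2}\sup|Dg|^2
\end{align*}
for all $x_0$ and $r$. Morrey's Dirichlet growth lemma now gives
\eqref{half}.

ii) Take a smooth function $\zeta$ which equals one on $Q_{3/4}$ and
vanishes near the parabolic boundary of $Q_1$. For $v=\zeta u$, the function
$f$ vanishes in $Q_{3/4}$, and
$$
\|f\|_{L_2}\le N\big(\|u\|_{L_2(Q_1)}+\|Du\|_{L_2(Q_1)}\big).
$$
Let $t\in[-1/4,0]$, $x_0\in B_{5/8}$, $r\le1/8$, and $t_0=t+r^2$. On the
part of the support of $f$ preceding time $t$, the weight $W$ is bounded by
an absolute constant. Therefore \eqref{mono} with $t_1=-1$, together with
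\eqref{det}, yields
$$
\int_{B_r(x_0)}|Du(t,x)|^2\,dx\le N\delta^{-2}r\|f\|_{L_2}^2 .
$$
Another application of Morrey's lemma completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec5}

With the constants $A_l$ from Lemma \ref{lem2}, let $\cF$ be the set of
smooth functions $f$ on $\bR^2$ such that
$$
f(0)=0,\quad Df(0)=0,\quad D_{12}f(0)\ge1/4,\quad
\sup|D^lf|\le A_l\ \ (l\ge2).
$$
The following lemma is the heart of the proof. It provides a single equation
which turns every $f\in\cF$ into a function with a strong, slightly smoothed
corner.

\begin{lemma}\label{key}
There exist $\delta,T_0,\lambda\in(0,1)$, a point $y_0\in B_1$, and a smooth
function $a_*:[0,T_0]\times\bR^2\to\bS(\delta,0)$, equal to $I/2$ for
$|x|\ge3/4$, with the following property. Let $u$ be a smooth function on
$[0,T_0]\times\bR^2$ which satisfies $u_t=a_*^{jk}D_{jk}u$ for $|x|\le1$,
and suppose that
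\begin{equation}\label{growth}
u(0,\cdot)\in\cF,\qquad |u(t,x)|\le A_2(|x|^2+1).
\end{equation}
Then
$$
\lambda\,\big|\big(ZP_\lambda u(T_0,\cdot)\big)(y_0)\big|\ge4 .
$$
\end{lemma}

\begin{proof}
Write $f=u(0,\cdot)$. All choices and all constants below are independent of
$f\in\cF$ and of $u$.

\emph{Step 1. The curve.} Let $\Gamma_0$ be the ellipse
$(x^1)^2+4(x^2)^2=r^2$. Writing $\tau=(\cos\vartheta,\sin\vartheta)$ and
$\nu=(-\sin\vartheta,\cos\vartheta)$, we have
$$
D^2f(0)(\tau,\nu)=D_{12}f(0)\cos2\vartheta
+\tfrac12(D_{22}f-D_{11}f)(0)\sin2\vartheta .
$$
The mean value of $\sin2\vartheta$ with respect to arclength is zero by
symmetry. The mean value $c_0$ of $\cos2\vartheta$ does not depend on $r$.
It is positive, because the radius of curvature $|ds/d\vartheta|$ is a
strictly increasing function of $\cos2\vartheta$. Fix $r\le1/2$ such that
$A_3r\le c_0/8$. Then
\begin{equation}\label{mean}
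\frac1\ell\int_{\Gamma_0}D^2f(\tau,\nu)\,ds\ge\frac{c_0}8 .
\end{equation}
We use the notation of Lemma \ref{lem3}, with $t_*$ and $d$ so small that
$|x|<3/4$ in $\Omega_{2d}$.

\emph{Step 2. Diffusion parallel to the curve.} By \eqref{tang}, the
operator $L_0$ acts on $\Gamma$ as a uniformly parabolic operator with
smooth coefficients on a circle. Regard $f$ as a function independent of
$t$, and solve
$$
L_0U=-L_0f\quad\text{on }\Gamma,\qquad U|_{t=0}=0 .
$$
Then $L_0(f+U)=nR$ in $\Omega_{2d}$ with a smooth function $R$. Next, solve
$$
L_0V+qV=-R\quad\text{on }\Gamma,\qquad V|_{t=0}=0,
$$
and put $w_0=f+U+nV$. By \eqref{pr1},
\begin{equation}\label{w0}
w_0(0,\cdot)=f,\qquad L_0w_0=n(R+L_0V+qV)=O(n^2).
\end{equation}
Each derivative of $w_0$ is bounded uniformly in $f\in\cF$. Set
$m=D^2w_0(\tau,\nu)$. At $t=0$ this function coincides with
$D^2f(\tau,\nu)$.

\emph{Step 3. The size of the corner.} For a constant $K\ge1$, let $J(t,p)$
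solve
\begin{equation}\label{J}
J_t=J_{ss}+qJ+2K(J_s+m)\quad\text{on }\Gamma,\qquad J|_{t=0}=0 .
\end{equation}
Fix an integer multiple $\Theta$ of $\ell$ with $c_0\Theta/8\ge14$. Put
$T_0=\Theta/(2K)$, where $K$ is so large that $T_0\le t_*$. We compare $J$
with
$$
\bar J(t,p)=\int_p^{p+2Kt}m(0,\xi)\,d\xi .
$$
For $t\le T_0$, the functions $\bar J,\bar J_p,\bar J_{pp}$ are bounded
independently of $K$, and
$$
\bar J_t=2K\big(\bar J_p+m(0,p)\big).
$$
Also $|Y_p|=1+O(t)$, $m(t,p)=m(0,p)+O(t)$, and $2Kt\le\Theta$. Hence
$\bar J$ satisfies \eqref{J} up to an error which is bounded independently
of $K$. The zeroth-order coefficient $q$ does not depend on $K$ either. By
the maximum principle, $|J-\bar J|\le NT_0$ for $t\le T_0$, with $N$
independent of $K$.

By \eqref{mean} we have $\bar J(T_0,\cdot)\ge14$. We can therefore fix $K$
so large that
\begin{equation}\label{13}
J(T_0,\cdot)\ge13 .
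\end{equation}
From now on $t\le T_0$. The constants may depend on $K$, but not on the
parameter $\eta\in(0,1)$ introduced next.

\emph{Step 4. The coefficients.} Take a smooth function $h_1$ with
$h_1(\xi)=0$ for $\xi\le0$ and $h_1(\xi)=\xi$ for $\xi\ge1$. Put
$h=h(n)=\eta h_1(n/\eta)$. Then
\begin{gather}
|h|\le N|n|,\qquad |h'|\le N,\qquad
|h''|\le N\eta^{-1}1_{\{0\le n\le\eta\}},\label{h1}\\
|h-n_+|+|nh'-h|+|h(h'-1)|\le N\eta .\label{h2}
\end{gather}
In $\Omega_{2d}$ define
$$
e=\frac{\tau+Kh\nu}{\sqrt{1+K^2h^2}},\qquad
\tilde a=(1-\eta^2)\,e\otimes e+\eta^2I/2 .
$$
Let $\chi(n)$ be a smooth cutoff with values in $[0,1]$, equal to one for
$|n|\le d$ and to zero for $|n|\ge3d/2$. Set
$a_*=\chi\tilde a+(1-\chi)I/2$. This is a smooth function with values in
$\bS(\eta^2/2,0)$.

In $\Omega_d$ we have
$$
a_*=\tau\otimes\tau+Kh(\tau\otimes\nu+\nu\otimes\tau)+b,\qquad
|b|\le N(n^2+\eta^2).
$$
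Thus the operator $L=a_*^{jk}D_{jk}-\partial_t$ takes the form
$$
LF=L_0F+2Kh\,D^2F(\tau,\nu)+b^{jk}D_{jk}F .
$$

\emph{Step 5. An approximate solution.} Let $w=w_0+hJ$. Using Lemma
\ref{lem3}, \eqref{w0}, \eqref{h1}, and \eqref{h2}, we find in $\Omega_d$
that
\begin{align*}
Lw_0&=2Khm+O(n^2+\eta),\\
L_0(hJ)&=h(L_0J+qJ)+O(\eta),\\
2Kh\,D^2(hJ)(\tau,\nu)&=2Kh\,\tau\cdot DJ+O(n^2+\eta),\\
b^{jk}D_{jk}(hJ)&=O(n^2+\eta).
\end{align*}
In the last line we used that $|b|\le N\eta^2$ on the support of $h''$.
Adding these relations gives
$$
Lw=h\big[L_0J+qJ+2K(\tau\cdot DJ+m)\big]+O(n^2+\eta).
$$
The expression in brackets is smooth and independent of $\eta$, and by
\eqref{J} it vanishes on $\Gamma$. Therefore
$$
|Lw|\le N(n^2+\eta)\quad\text{in }\Omega_d .
$$

Furthermore, $Ln=qn+b^{jk}D_{jk}n$ and
$a_*^{jk}\nu^j\nu^k=b^{jk}\nu^j\nu^k$. It follows that
$$
L(n^2+\eta)=2nLn+2a_*^{jk}\nu^j\nu^k\le N(n^2+\eta).
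$$
We also have $u=w$ at $t=0$, and by \eqref{growth}, $|u-w|\le N$ for
$|n|=d$. Hence, for a large constant $C$ independent of $\eta$, the function
$\Psi=Ce^{Ct}(n^2+\eta)$ satisfies $L\Psi\le-|L(u-w)|$ in $\Omega_d$ and
dominates $|u-w|$ on the parabolic boundary of $\Omega_d$. The maximum
principle gives
\begin{equation}\label{close}
|u-w|\le N(n^2+\eta)\quad\text{in }\Omega_d\cap\{t\le T_0\}.
\end{equation}

\emph{Step 6. Conclusion.} Fix $y_0\in\Gamma_{T_0}$, and let $\nu_0$ and
$J_0$ be the values of $\nu$ and $J$ at $(T_0,y_0)$. We have
$n(T_0,y_0+y)=\nu_0\cdot y+O(|y|^2)$. By \eqref{h2} and \eqref{close},
$$
u(T_0,y_0+y)=l(y)+J_0\,(\nu_0\cdot y)_++E(y),\qquad
|E(y)|\le N(|y|^2+\eta),
$$
for $|y|\le d$, where $l$ is the first-order Taylor polynomial of
$w_0(T_0,y_0+\cdot)$. By \eqref{growth}, the bound on $E$ holds for
$|y|>d$ as well.

The operator $ZP_\lambda$ annihilates $l$. Applied to $(\nu_0\cdot y)_+$, it
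gives at the origin a number of modulus $(\sqrt{2\pi}\lambda)^{-1}$.
Finally, $|ZP_\lambda E(0)|\le N\lambda^{-2}(\lambda^2+\eta)$. Taking
$\eta=\lambda^2$ and recalling \eqref{13}, we obtain
$$
\lambda\,\big|\big(ZP_\lambda u(T_0,\cdot)\big)(y_0)\big|
\ge13/\sqrt{2\pi}-N\lambda .
$$
Since $13/\sqrt{2\pi}>5$, it remains to fix a sufficiently small $\lambda$
and to set $\delta=\lambda^4/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Take $\delta,T_0,\lambda,y_0,a_*$ from Lemma \ref{key}. They do not depend
on $\beta$, so we can fix $\beta\in[1/2,1)$ with $\lambda^{1-\beta}\ge1/2$.
Let $g_0=\cos Mx^1$. Taking $\rho=1/M$ in the definition of $S_\beta$ shows
that $S_\beta(g_0)\ge e^{-1/2}M^\beta$. Fix an integer $M$ for which
$S_\beta(g_0)\ge2N_0$, and put $t_0=0$.

Suppose that $a$ and the solution $u$ have been constructed up to a time
$t_j$, and that $g_j=u(t_j,\cdot)$ satisfies
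\begin{equation}\label{ind}
S_j:=S_\beta(g_j)\ge2^{j+1}N_0 .
\end{equation}
The function $g_j$ is smooth and periodic, so that $S_j<\infty$, and
$|g_j|\le1$ by the maximum principle. Choose $\rho_j$ and $x_j$ such that
$$
\rho_j^{2-\beta}|ZP_{\rho_j}g_j(x_j)|\ge S_j/2 .
$$
By \eqref{S1} we have $\rho_j^\beta\le2N_0/S_j\le2^{-j}$, and hence
$\rho_j\le2^{-j}$.

For a rotation $O$, consider
$$
f(y)=S_j^{-1}\rho_j^{-\beta}(P_{\rho_j}g_j)(x_j+\rho_jOy)-l(y),
$$
where the affine function $l$ is chosen so that $f(0)=0$ and $Df(0)=0$. We
have $|Zf(0)|\ge1/2$. Choose $O$ so that $Zf(0)$ is a positive multiple of
$i$. Then $D_{12}f(0)\ge1/4$, and \eqref{S2} shows that $f\in\cF$.

Put $t_{j+1}=t_j+(1+T_0)\rho_j^2$. For $t_j\le t<t_j+\rho_j^2$, let
$a=I/2$. For the remaining times introduce the variables $(\sigma,y)$ by
$$
t=t_j+(1+\sigma)\rho_j^2,\qquad x=x_j+\rho_jOy,\qquad 0\le\sigma<T_0 .
$$
Set $a(t,x)=Oa_*(\sigma,y)O^{T}$ in $B_{\rho_j}(x_j)$, repeat this
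periodically, and set $a=I/2$ elsewhere. The periodic copies of the disk are
disjoint, because $\rho_j\le1$. We have now defined $a$ and $u$ up to time
$t_{j+1}$.

The function
$$
\tilde u(\sigma,y)=S_j^{-1}\rho_j^{-\beta}u(t,x)-l(y)
$$
has initial value $f$ and grows at most linearly. In the whole plane it
solves an equation of the form \eqref{eq} with trace one, and its
coefficients equal $a_*$ for $|y|\le1$. The function $A_2(|y|^2/2+\sigma)$
solves every equation with trace one, and it dominates $|f|$ at $\sigma=0$.
By the maximum principle it dominates $|\tilde u|$. Thus \eqref{growth}
holds for $\tilde u$, and Lemma \ref{key} gives
\begin{align*}
S_{j+1}&\ge(\lambda\rho_j)^{2-\beta}
\big|ZP_{\lambda\rho_j}g_{j+1}(x_j+\rho_jOy_0)\big|\\
&=S_j\lambda^{2-\beta}\big|\big(ZP_\lambda\tilde u(T_0,\cdot)\big)(y_0)\big|
\ge4\lambda^{1-\beta}S_j\ge2S_j .
\end{align*}
This proves \eqref{ind} for $j+1$.

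Since $\rho_j\le2^{-j}$, the times $t_j$ increase to a finite limit $T$. By
\eqref{S1} and \eqref{ind}, we have $[u(t_j,\cdot)]_\beta\ge2^{j+1}$, as
required.
\end{proof}

\section{Equations with variable trace and proofs of Theorems \ref{thm3}
and \ref{thm4}}\label{sec6}

In the auxiliary constructions of this section the space variables are
denoted by $x$ and $y$. The first lemma transfers a solution from one
Fourier mode to another, in the manner of \cite{Mi}.

\begin{lemma}\label{lem4}
For any $\varepsilon\in(0,1/4)$ there exist $T_1>0$, $c\in(0,1)$, and smooth
periodic functions $b_1,b_2,v$ on $[0,T_1]\times\bR^2$ such that
\begin{gather*}
v_t=b_1v_{xx}+b_2v_{yy},\qquad |b_1-1|\le\varepsilon,\qquad
|b_2-1/2|\le\varepsilon,\\
v(0,x,y)=\cos x,\qquad v(T_1,x,y)=c\cos y .
\end{gather*}
\end{lemma}

\begin{proof}
Take a function $\theta(t)$ of Gevrey class $3/2$ which is zero for
$t\le1/4$ and one for $t\ge3/4$. Tikhonov's series
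$$
\sum_{j\ge0}\theta^{(j)}(t)\frac{(x-\pi/2)^{2j}}{(2j)!}
$$
is a smooth solution of the heat equation, equal to $\theta(t)$ for
$t\notin(1/4,3/4)$. Join it to $\theta(t)$ by a cutoff in $x$, and repeat
the result with period $\pi$. We obtain a smooth function $\omega(t,x)$
which is zero for $t\le1/4$, is one for $t\ge3/4$, and satisfies
$\omega_t=\omega_{xx}$ wherever $|\cos x|\le1/2$.

For $\mu\in(0,1)$ and $T_1\ge3$, set
$$
v=e^{-t}\Big[1-\omega\Big(\frac{t-T_1+2}2,y\Big)\Big]\cos x
+\mu e^{-t/2}\omega(t,x)\cos y .
$$
This function has the required initial and final values, with
$c=\mu e^{-T_1/2}$. We have $v_t-v_{xx}-v_{yy}/2=R_1+R_2$, where $R_1$ comes
from the second term of $v$ and $R_2$ from the first.

The function $R_1$ is supported where $t\le1$ and $|\cos x|\ge1/2$. There
$R_1=O(\mu)$ and $v_{xx}=-e^{-t}\cos x+O(\mu)$. The function $R_2$ is
supported where $t\ge T_1-2$ and $|\cos y|\ge1/2$. There $R_2=O(e^{-T_1})$
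and $v_{yy}=-\mu e^{-t/2}\cos y+O(e^{-T_1})$. Choose first $\mu$ small and
then $T_1$ large, and set
$$
b_1=1+R_1/v_{xx},\qquad b_2=1/2+R_2/v_{yy},
$$
each quotient being zero outside the support of its numerator.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Fix $\varepsilon\in(0,1/4)$ with
$(1+2\varepsilon)/(1-\varepsilon)\le1+\gamma$, and put
$\alpha=(1-\varepsilon)^{-1}$. Take $v,c,T_1$ from Lemma \ref{lem4}. Choose
an integer $M$ such that
$$
M^{-2}\le\varepsilon,\qquad cM^s>1,\qquad c^{p_0}M^{2p_0-2}>1 .
$$
Let $t_0=0$, $t_{j+1}=t_j+T_1\alpha^{-1}M^{-2j}$, and $T=\lim t_j$. For even
$j$ and $t\in[t_j,t_{j+1}]$, define
$$
u(t,x^1,x^2)=c^jv\big(\alpha M^{2j}(t-t_j),\,M^jx^1,\,M^{j+1}x^2\big).
$$
For odd $j$ use the same formula with $x^1$ and $x^2$ interchanged.

The pieces match at the times $t_j$. The function $u$ solves \eqref{eq} with
a diagonal matrix whose entries are $\alpha b_1$ and $\alpha M^{-2}b_2$.
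This matrix belongs to $\bS(M^{-2}/4,\gamma)$.

The function $u(t_j,\cdot)$ is $c^j$ times a cosine of frequency $M^j$. A
shift by half of its period gives
$\langle u(t_j,\cdot)\rangle_s\ge N^{-1}(cM^s)^j$, which proves i). By
scaling and periodicity,
$$
\int_{t_j}^{t_{j+1}}\!\!\int_{\bT^2}|D^2u|^{p_0}\,dx\,dt
=\big(c^{p_0}M^{2p_0-2}\big)^j
\int_0^{t_1}\!\!\int_{\bT^2}|D^2u|^{p_0}\,dx\,dt,
$$
so $D^2u\notin L_{p_0}$. The coefficients are smooth in each strip. Hence
any $W^{1,2}_{p_0}$ solution with the same initial function would coincide
with $u$, by the classical uniqueness theorem. This proves ii).
\end{proof}

The last proof follows the three-step scheme of \cite{LST}, with $-u_t$
taking the place of one of the second derivatives.

\begin{proof}[Proof of Theorem \ref{thm4}]
Put $X(u)=(-u_t,u_{xx},u_{yy})$. Call a vector $X\in\bR^3\setminus\{0\}$
$C$-balanced if it has an entry $\ge|X|/C$ and an entry $\le-|X|/C$. Near
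each such unit vector one can choose smooth positive weights
$w_0,w_1,w_2$ with $\sum_iw_iX_i=0$. By compactness and a partition of
unity, there are such weights on the set of all $C$-balanced vectors which
are smooth, homogeneous of degree zero, and bounded above and away from
zero. Thus, if $u$ is smooth and $X(u)$ is everywhere $C$-balanced, then $u$
solves \eqref{eq} with the smooth matrix
$a=\operatorname{diag}(w_1,w_2)/w_0$, and
$\delta I\le a\le\delta^{-1}I$ with $\delta=\delta(C)$.

Let $\varepsilon>0$ be small and put $\Lambda=4\varepsilon^{-2}$. Suppose
that in the cube $(0,1)^3$
\begin{equation}\label{cell}
1\le u_t\le\Lambda,\qquad 1\le u_{xx}\le\Lambda,\qquad|u_{yy}|\le\Lambda .
\end{equation}
More generally, call a box with sides $r^2,r,r$ a cell of size $r$ and
amplitude $A$ if $u/A$ satisfies \eqref{cell} after a translation, a
parabolic rescaling to the unit cube, and possibly an interchange of $x$ and
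$y$.

Let $I_i=(i/8,1-i/8)$ for $i=0,1,2,3$. For $i\ge1$ take
$\zeta_i\in C_0^\infty(I_{i-1})$ with $\zeta_i=1$ on $I_i$. Take also
$g,h\in C_0^\infty(I_0)$ with $g''=h'=1$ on $I_1$. Extend all these
functions with period one. For a large integer $M$ divisible by $8$, define
in the cube
\begin{align*}
\varphi_1&=\varepsilon\,\zeta_1(t)\zeta_1(x)g(My),\\
\varphi_2&=-\varepsilon^2\zeta_2(t)\zeta_2(My)g(Mx)1_{I_1}(x),\\
\varphi_3&=\varepsilon^3\zeta_3(Mx)\zeta_3(My)h(M^2t)1_{I_1}(x)1_{I_2}(t).
\end{align*}
The jumps of the indicators lie outside the supports of the other factors,
so $\varphi_i\in C_0^\infty((0,1)^3)$. With $Mx$, $My$, and $M^2t$
understood modulo one, let
\begin{gather*}
E_2=\{t,x,My\in I_1\},\qquad E_3=E_2\cap\{t,Mx,My\in I_2\},\\
E_4=E_3\cap\{Mx,My\in I_3,\ M^2t\in I_1\}.
\end{gather*}
Then $\varphi_2$ is supported in $E_2$, and $\varphi_3$ is supported in
$E_3$.

Put $\tilde u=u+\varphi_1+\varphi_2+\varphi_3$. With an absolute constant
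$N$, we have
\begin{align*}
&\tilde u_t\ge1-N\varepsilon,&&\tilde u_{xx}\ge1-N\varepsilon
&&\text{outside }E_2,\\
&\tilde u_t\ge1-N\varepsilon,
&&\tilde u_{yy}\ge\varepsilon M^2(1-N\varepsilon)-\Lambda
&&\text{in }E_2\setminus E_3 .
\end{align*}
In $E_3$ the same lower bound for $\tilde u_{yy}$ holds, and
$$
\tilde u_{xx}\le-\varepsilon^2M^2(1-N\varepsilon)+\Lambda .
$$
Fix $\varepsilon\in(0,1)$ with $N\varepsilon\le1/2$. For all large $M$, the
vector $X(\tilde u)$ is then $C$-balanced throughout the cube, with
$C=C(M)$.

In $E_4$ we have
$$
\tilde u_t=u_t+\varepsilon^3M^2,\qquad
\tilde u_{xx}=u_{xx}-\varepsilon^2M^2,\qquad
\tilde u_{yy}=u_{yy}+\varepsilon M^2 .
$$
For large $M$, these derivatives divided by $\varepsilon^3M^2/2$ satisfy
\eqref{cell} with $x$ and $y$ interchanged. The set $E_4$ has measure
$\vartheta=9/512$ and consists of boxes with sides
$3/(4M^2),1/(4M),1/(4M)$. Each of them splits into twelve cells of size
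$1/(4M)$ and amplitude $\kappa=\varepsilon^3/32$. Neither $\kappa$ nor
$\vartheta$ depends on $M$. We may therefore fix $M$ so large that, in
addition, $\kappa\vartheta(4M)^s>1$.

Start with $u_0=t+x^2/2$, and obtain $u_{j+1}$ from $u_j$ by performing this
construction in every cell of generation $j$. Those cells have size
$r_j=(4M)^{-j}$, amplitude $\kappa^j$, and total measure $\vartheta^j$. All
the vectors $X(u_j)$ are balanced with one constant, and
$|u_{j+1}-u_j|\le N\kappa^j$. This gives the matrices $a_j$ and the uniform
bound.

Let $e_j$ be the first coordinate vector for even $j$ and the second for odd
$j$. In the cells of generation $j$ we have
$D^2u_j(e_j,e_j)\ge\kappa^jr_j^{-2}$. Hence the second difference of $u_j$
with step $z_j=r_je_j/4$ is at least $\kappa^j/16$ on half of each cell. It
follows that
$$
|z_j|^{-s}\|u_j(\cdot,\cdot+z_j)-u_j\|_{L_1((0,1)^3)}
\ge\tfrac1{64}\big(\kappa\vartheta(4M)^s\big)^j\to\infty ,
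$$
which completes the proof.
\end{proof}

\end{document}
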